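\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\Q}{\mathfrak Q}
\newcommand{\J}{\mathfrak J}
\newcommand{\K}{\mathfrak K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\begin{document}
\title[Kre\u{\i}n--Feller operators for general measures]
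{Eigenvalue counting and spectral dimensions of Kre\u{\i}n--Feller operators
for general measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kre\u{\i}n--Feller operator; spectral dimension; eigenvalue counting
function; partition entropy; Schatten classes; Weyl law}
\subjclass[2020]{Primary 35P20; Secondary 35J05, 28A80, 47B10}

\begin{abstract}
Let $\nu$ be a finite measure with compact support in the open unit cube of
$\R^d$, $d\ge2$. Assuming only that $H^1$ embeds compactly into $L^2(\nu)$, we
bound the counting functions of the Dirichlet and Neumann Kre\u{\i}n--Feller
operators from both sides by one explicit packing number. This determines the
lower as well as the upper spectral dimension, also at the critical value
$\dim_\infty(\nu)=d-2$. Above that value, the lower spectral dimension is shown
to equal the lower partition entropy, which Kesseb\"ohmer and Niemann had
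obtained as an upper bound. For $d\ge3$, the counting function has order $x^p$
if and only if the number of dyadic cubes with $\nu(Q)\ell(Q)^{2-d}\ge1/x$ has
that order. For $d=2$, we prove a Weyl law in logarithmic mean whose constant is
the integral of the reciprocal local dimension divided by $2\pi$. It applies to
planar self-conformal measures with arbitrary overlaps, whose counting functions
are shown to grow linearly.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

\subsection{Introduction and background}

This article concerns the growth of the eigenvalues of $-\Delta u=\lambda u\nu$
for a finite Borel measure $\nu$ in dimension $d\ge2$. Kesseb\"ohmer and Niemann
\cite[Theorem C]{KN} proved that, if $\dim_\infty(\nu)>d-2$, the lower and upper
spectral dimensions satisfy
\begin{equation}\label{eq:KN}
\underline F\le\underline s^D\le\underline s^N\le\underline h\le\overline h
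=\overline s^D=\overline s^N=\mathfrak q=\overline F;
\end{equation}
the notation is recalled below. This leaves three questions. What is the value
of the lower spectral dimension? What happens when $\dim_\infty(\nu)=d-2$, where
$\mathfrak q=\infty$ although the spectral dimension may be finite? And what is
the order of the counting function itself, rather than of its logarithm? We
answer these questions for every measure for which the Sobolev embedding is
compact.

The order of the counting function is known for several special classes. These
include self-similar measures with the open set condition \cite{NS} and
Ahlfors--David regular measures \cite{RSh,RT,KN}. For upper bounds under a
Frostman condition see \cite{RT,BRT}. Recently, Endo \cite{En} proved
$N(x)\sim Cx^s$ for strongly separated non-arithmetic self-similar measures,
with a constant expressed through the spectrum itself. For general measure
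potentials and $d\ge3$, Nursultanov and Rozenblum \cite{NR} give two-sided
bounds for the number of Schr\"odinger eigenvalues below a negative energy. They
leave aside energy zero, which is the case corresponding to our problem.

Closest to our method are the cube-counting theorems of Fefferman and Phong
\cite{Fe} and of Kerman and Sawyer \cite{KS} for absolutely continuous
potentials and $d\ge3$. Our heavy cubes are defined by a dyadic form of the
Kerman--Sawyer condition, and Lemma~\ref{lem:local} and its corollary are in
substance theirs. In those theorems the lower bound requires cubes with disjoint
doubles, whereas the upper bound produces cubes that are merely disjoint. For
$d\ge3$, Theorem~A closes this gap.

In the plane we count annuli as well. Grigor'yan, Netrusov and Yau \cite{GNY}
used annuli to prove the lower bound $N(x)\ge cx$. Treating the radial part of a
function separately is a standard device in planar upper bounds; see
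\cite{So,Sh} and also \cite{GN}. The additional step here is a decomposition
around an arbitrary finite set, which makes the upper and lower bounds match. It
resembles the approximate Voronoi diagrams of \cite{AMM}. The idea of describing
singular values by a sequence indexed by dyadic cubes goes back to work such as
\cite{Lu,RSe}.

There are five main results. Theorem~A is the two-sided counting estimate.
Theorem~B expresses it through masses of cubes when $d\ge3$. Theorem~C gives the
spectral dimensions and sharpens \eqref{eq:KN}. Theorems~D and~E concern the
plane.

\subsection{Operators and counting functions}

Let $\Q\coloneqq(0,1)^d$, $d\ge2$, and let $\nu$ be a finite non-zero Borel
measure with compact support in $\Q$. We write $\|\cdot\|_\nu$ for the norm of
$L^2(\nu)$; integrals without a specified measure are Lebesgue integrals. We
call $\nu$ \emph{admissible} if the restriction of smooth functions extends to a
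compact operator $H^1(\Q)\to L^2(\nu)$. In that case the Dirichlet and Neumann
Kre\u{\i}n--Feller operators have eigenvalues
\[
\lambda_n^B=\inf_{\dim G=n}\ \sup_{u\in G\setminus\{0\}}
\frac{\int_\Q|\nabla u|^2}{\|u\|_\nu^2},\qquad n\ge1,\quad B\in\{D,N\}.
\]
Here $G$ runs through the subspaces of $H^1_0(\Q)$ for $B=D$ and of $H^1(\Q)$
for $B=N$; see \cite[Section 1]{KN}. Put
$N^B(x)\coloneqq\card\{n:\lambda_n^B\le x\}$. The spectral dimensions
$\underline s^B$ and $\overline s^B$ are the lower and upper limits of
$\log N^B(x)/\log x$ as $x\to\infty$.

\subsection{Partition entropies and dimensions of measures}

Let $\D_n$ be the partition of $[0,1)^d$ into half-open dyadic cubes of side
length $\ell(Q)=2^{-n}$, and let $Q_n(y)\in\D_n$ be the cube containing $y$. Put
$\D\coloneqq\bigcup_{n\ge0}\D_n$ and $\D(Q)\coloneqq\{P\in\D:P\subset Q\}$. We
write $3Q$ for the open cube concentric with $Q$ of side length $3\ell(Q)$, and
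$u_Q$ for the Lebesgue mean of $u$ on $Q$. Set
\[
\dim_\infty(\nu)\coloneqq\liminf_{n\to\infty}
\frac{\log\max_{Q\in\D_n}\nu(Q)}{\log2^{-n}}.
\]
The local dimensions $\underline\dim(\nu,y)$ and $\overline\dim(\nu,y)$ are the
lower and upper limits of $\log\nu(B(y,r))/\log r$ as $r\downarrow0$.

The following quantities are those of \cite{KN}. For $t\ge2$ and $d\ge3$, let
\[
\J_{\nu,t}(Q)\coloneqq\sup_{P\in\D(Q)}\nu(P)^{2/t}\ell(P)^{2-d},
\qquad\J_\nu\coloneqq\J_{\nu,2}.
\]
For $d=2$, the factor $\ell(P)^{2-d}$ is replaced by $|\log\ell(P)^2|$. Let
$M_\J(x)$ be the least number of cubes with $\J>0$ in a dyadic partition all of
whose cubes satisfy $\J<1/x$. The partition entropies $\underline h_\J$ and
$\overline h_\J$ are the lower and upper limits of $\log M_\J(x)/\log x$, and
$\overline h\coloneqq\overline h_{\J_\nu}$,
$\underline h\coloneqq\lim_{t\downarrow2}\underline h_{\J_{\nu,t}}$. The number
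$\mathfrak q$ is the infimum of all $q>0$ for which
$\sum_{Q\in\D_n}\J_\nu(Q)^q$ decays exponentially in $n$. Finally,
\[
\underline F\coloneqq\sup_{\alpha>0}\liminf_{n\to\infty}
\frac{\log^+\card\{Q\in\D_n:\J_\nu(Q)\ge2^{-\alpha n}\}}{\log2^{\alpha n}},
\]
and $\overline F$ is defined with the upper limit.

\subsection{Heavy cubes and annuli}

For $Q\in\D$, put
\[
\fa(Q)\coloneqq\nu(Q)\ell(Q)^{2-d},\qquad
\K(Q)\coloneqq\frac1{\nu(Q)}\sum_{P\in\D(Q)}\fa(P)\nu(P),
\]
with $\K(Q)\coloneqq0$ if $\nu(Q)=0$. Note that $\fa\le\K$. We call $Q$
\emph{$x$-heavy} if $\K(Q)\ge1/x$. Let $K_0(x)$ be the supremum of the
cardinalities of families of $x$-heavy cubes whose triples $3Q$ are pairwise
disjoint.

If $d=2$, an annulus $\{y:r<|y-z|<R\}$ with $0<r<R\le4$ is called
\emph{$x$-heavy} if, for some $\tau>0$, its \emph{core}
$E\coloneqq\{y:e^\tau r\le|y-z|\le e^{-\tau}R\}$ satisfies $\tau\nu(E)\ge1/x$.
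Let $K_1(x)$ be the supremum of the cardinalities of disjoint families of
$x$-heavy annuli. For $d\ge3$, put $K_1\coloneqq0$. We define
\[
K(x)\coloneqq K_0(x)+K_1(x),\qquad
A(x)\coloneqq\card\{Q\in\D:\fa(Q)\ge1/x\}.
\]
For $q>1$, let $S_n(q)\coloneqq\sum_{Q\in\D_n}\nu(Q)^q$ and
\[
\Sigma(q)\coloneqq
\begin{cases}
\sum_{n\ge0}2^{(d-2)qn}S_n(q),&d\ge3,\\
\sum_{n\ge0}(n+1)^{q-1}S_n(q),&d=2,
\end{cases}
\qquad
\kappa\coloneqq\inf\{q>1:\Sigma(q)<\infty\},
\]
where $\inf\varnothing=\infty$.

\subsection{Statement of the main results}

The letters $c$ and $C$ denote positive constants which may change from line to
line. Unless we say otherwise, they depend only on $d$ and
$\dist(\supp\nu,\partial\Q)$.

\begin{thmA}
Let $d\ge2$ and let $\nu$ be admissible. Then, for all $x>0$,
\[
\tfrac12K(x/C)\le N^D(x)\le N^N(x)\le CK(Cx)+1.
\]
\end{thmA}

\begin{thmB}
Let $d\ge3$, let $\nu$ be admissible, and let $a_1\ge a_2\ge\cdots$ be the
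non-increasing rearrangement of $(\fa(Q))_{Q\in\D}$. There is an integer $C$
such that, for all $n\ge1$,
\[
\frac{a_{Cn}}C\le\frac1{\lambda_n^D}\qquad\text{and}\qquad
\frac1{\lambda_{Cn}^D}\le C\sum_{k\ge1}\frac{a_{kn}}k.
\]
Consequently, for $p>0$, $B\in\{D,N\}$ and $x\to\infty$,
\[
N^B(x)=O(x^p)\iff A(x)=O(x^p),\qquad
N^B(x)\asymp x^p\iff A(x)\asymp x^p.
\]
\end{thmB}

The series cannot be replaced by its first term; see Example~\ref{exa:series}.

\begin{thmC}
Let $d\ge2$ and let $\nu$ be admissible.
\begin{enumerate}[label=(\roman*)]
\item For every $q>1$, with constants depending also on $q$,
\[
c\,\Sigma(q)\le\sum_{n\ge1}(\lambda_n^D)^{-q}\le C\,\Sigma(q).
\]
Moreover, $\overline s^D=\overline s^N=\kappa$.
\item We have $\underline s^D=\underline s^N=\liminf_{x\to\infty}\log K(x)/\log x$.
If $d\ge3$ and $\kappa<\infty$, then
\[
\underline s^D=\underline s^N=\liminf_{x\to\infty}\frac{\log A(x)}{\log x}.
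\]
\item If $\dim_\infty(\nu)>d-2$, then
\[
\underline s^D=\underline s^N=\underline h=\underline h_{\J_\nu}.
\]
In particular, the spectral dimension exists if and only if
$\underline h_{\J_\nu}=\overline h_{\J_\nu}$.
\end{enumerate}
\end{thmC}

Thus the second and third inequalities in \eqref{eq:KN} are always equalities.
The other two can be strict. For the fourth this is shown in \cite{KN}. For the
first, Example~\ref{exa:irregular} has $N^B(x)\asymp x^3$ and
$\underline F\le2$. In particular, the regularity conditions of
\cite[Theorem D]{KN} are not necessary for the spectral dimension to exist.

In the plane, the spectral exponent equals $1$ whenever $\dim_\infty(\nu)>0$, so
it carries no geometric information; compare \cite[Remark 9.1]{KN}. The leading
coefficient does.

\begin{thmD}
Let $d=2$, $\dim_\infty(\nu)>0$ and $B\in\{D,N\}$. As $n\to\infty$, the lower
and upper limits of $(\log n)^{-1}\sum_{k=2}^n1/\lambda_k^B$ lie between
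\[
\frac1{2\pi}\int\frac{\dd\nu(y)}{\overline\dim(\nu,y)}
\qquad\text{and}\qquad
\frac1{2\pi}\int\frac{\dd\nu(y)}{\underline\dim(\nu,y)}.
\]
In particular, if the local dimension $\dim(\nu,y)$ exists $\nu$-almost
everywhere, then
\[
\lim_{n\to\infty}\frac1{\log n}\sum_{k=2}^n\frac1{\lambda_k^B}
=\frac1{2\pi}\int\frac{\dd\nu(y)}{\dim(\nu,y)}.
\]
\end{thmD}

This constant agrees with the Weyl laws known for Lebesgue measure, for measures
on Lipschitz curves \cite{RSh}, and for Liouville measure \cite{BW}. We do not
claim that $N^B(x)/x$ converges in the generality of Theorem~D.

\begin{thmE}
Let $d=2$, and let $\nu$ be a self-conformal probability measure supported in
$\Q$ with $\dim_\infty(\nu)>0$. No separation condition is imposed. Then, for
$B\in\{D,N\}$,
\[
N^B(x)\asymp x\qquad\text{and}\qquad
\lim_{n\to\infty}\frac1{\log n}\sum_{k=2}^n\frac1{\lambda_k^B}
=\frac1{2\pi\dim_H\nu}.
\]
\end{thmE}

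Under these hypotheses, \cite[Theorem E]{KN} gives $N^B(x)=x^{1+o(1)}$. For the
self-similar measures on the unit square covered by \cite{En}, Theorem~E
identifies the constant in $N^B(x)\sim Cx$ as $1/(2\pi\dim_H\nu)$.

\section*{List of notation}
\begin{description}[style=multiline,leftmargin=2.2cm]
\item[$\fa$, $\K$] The scaled mass and the normalised energy of a dyadic cube.
\item[$A(x)$, $a_n$] The counting function and the rearrangement of $\fa$.
\item[$K_0,K_1,K$] The packing numbers of heavy cubes and annuli, and their sum.
\item[$\Sigma(q)$, $\kappa$] The weighted moment series and its critical exponent.
\item[$T,\lambda_n,N$] The auxiliary operator of Section~\ref{sec:aux}, its
reciprocal eigenvalues, and their counting function.
\item[$\delta,\W,Z_k,b$] The distance function, Whitney cubes, nets and birth
levels of a finite set $Z$; see Section~\ref{sec:dec}.
\end{description}

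\section{Technical prerequisites}

\subsection{An auxiliary operator}\label{sec:aux}

For admissible $\nu$, let $\iota:H^1(\R^d)\to L^2(\nu)$ be the embedding and
$T\coloneqq\iota\iota^*$. Denote the eigenvalues of $T$ by
$1/\lambda_1\ge1/\lambda_2\ge\cdots$, and put
$N(x)\coloneqq\card\{n:\lambda_n\le x\}$. The $\lambda_n$ are the min--max
values of $\|u\|^2_{H^1(\R^d)}/\|u\|^2_\nu$. By density, the trial spaces may be
taken in $C_c^\infty(\R^d)$. Let $p_t(y)\coloneqq(4\pi t)^{-d/2}e^{-|y|^2/(4t)}$.
The routine proof of the next lemma is in the appendix.

\begin{lem}\label{lem:aux}
For $n\ge1$ and $l\ge0$ we have $c\lambda_n\le\lambda_n^D\le C\lambda_n$ and
\begin{equation}\label{eq:compare}
\lambda_n^N\le\min\{\lambda_n,\lambda_n^D\}\le\max\{\lambda_n,\lambda_n^D\}
\le(1+C2^{-l})\lambda^N_{n+2^{dl}}.
\end{equation}
Moreover, for $f\in L^2(\nu)$,
\begin{equation}\label{eq:heat}
\langle Tf,f\rangle_\nu=\int_0^\infty e^{-t}\|p_{t/2}*(f\nu)\|_{L^2(\R^d)}^2\dd t,
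\end{equation}
where the squared norm equals $\iint p_t(y-y')f(y)f(y')\dd\nu(y)\dd\nu(y')$.
\end{lem}

\subsection{Local embeddings and compactness}

We use the dyadic Carleson embedding theorem in the following form; see, for
example, \cite{NTV}. If numbers $w_P\ge0$ satisfy
$\sum_{P'\in\D(P)}w_{P'}\le\varepsilon\nu(P)$ for all $P\in\D(Q)$, then
\[
\sum_{P\in\D(Q),\ \nu(P)>0}w_P\Bigl(\frac1{\nu(P)}\int_Pf\dd\nu\Bigr)^2
\le4\varepsilon\|f\|_\nu^2.
\]
Admissibility is not assumed in the next lemma.

\begin{lem}\label{lem:local}
Let $Q\in\D$ and $x>0$.
\begin{enumerate}[label=(\roman*)]
\item If no cube in $\D(Q)$ is $x$-heavy, then, for $u\in C^1(\overline Q)$,
\[
\int_Q|u-u_Q|^2\dd\nu\le\frac Cx\int_Q|\nabla u|^2,\qquad
\int_Qu^2\dd\nu\le\frac Cx\int_Q\bigl(|\nabla u|^2+\ell(Q)^{-2}u^2\bigr).
\]
\item If $Q$ is $x$-heavy, there is a non-zero $u\in C_c^\infty(3Q)$ with
$\|u\|^2_{H^1(\R^d)}\le Cx\|u\|_\nu^2$.
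\end{enumerate}
\end{lem}

\begin{proof}
All sums in this proof run over subcubes of $Q$.

(i) Let $0\le f\in L^2(\nu)$ and $\mu\coloneqq f\nu|_Q$. Put
\[
v_n\coloneqq\sum_{P\in\D_n}\ell(P)^{1-d}\mu(P)\mathbf 1_{3P},\qquad
e_n\coloneqq\sum_{P\in\D_n}\ell(P)^{2-d}\mu(P)^2.
\]
For $y\in Q$ we have $|u(y)-u_Q|\le C\int_Q|\nabla u(z)||y-z|^{1-d}\dd z$ by
\cite[Lemma 7.16]{GT}. For distinct $y,z\in Q$, the dyadic cube $P\ni y$ with
$\ell(P)/2\le|y-z|_\infty<\ell(P)$ lies in $Q$, and $z\in3P$. Hence
\[
\int_Q|u-u_Q|\dd\mu\le C\|\nabla u\|_{L^2(Q)}\Bigl\|\sum_nv_n\Bigr\|_{L^2(\R^d)}.
\]
Let $m\le n$, $P\in\D_m$ and $P'\in\D_n$. If $3P$ meets $3P'$, then $P'$ lies in
the union $P^*$ of the at most $5^d$ cubes of $\D_m$ within two steps of $P$.
Therefore
\[
\int v_mv_n\le C2^{-n}\sum_{P\in\D_m}\ell(P)^{1-d}\mu(P)\mu(P^*)\le C2^{m-n}e_m,
\]
and so $\|\sum_nv_n\|_{L^2}^2\le C\sum_ne_n$. The Carleson embedding theorem
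with $w_P=\fa(P)\nu(P)$ gives $\sum_ne_n\le4\|f\|^2_\nu/x$. The first inequality
follows by duality. The second follows from the first and
$\nu(Q)\le\ell(Q)^{d-2}/x$.

(ii) Let $\varphi_P\in C_c^\infty(3P)$ be translated and rescaled copies of one
non-negative function, with $\varphi_P=1$ on $P$. Put
\[
u_n\coloneqq\sum_{P\in\D_n}\fa(P)\varphi_P,\qquad
e_n\coloneqq\sum_{P\in\D_n}\fa(P)\nu(P).
\]
Choose $L$ with $e\coloneqq\sum_{n\le L}e_n\ge\nu(Q)/(2x)$, and let
$u\coloneqq\sum_{n\le L}u_n$. Bounded overlap gives
$\|u_n\|_{L^2}^2\le C4^{-n}e_n$ and $\|\Delta u_n\|_{L^2}^2\le C4^ne_n$. Thus,
for $m\le n$,
\[
\Bigl|\int\nabla u_m\cdot\nabla u_n\Bigr|
\le\|\Delta u_m\|_{L^2}\|u_n\|_{L^2}\le C2^{m-n}(e_m+e_n).
\]
Summation and Poincar\'e's inequality give $\|u\|_{H^1}^2\le Ce$. On the other
hand, $\int_Qu\dd\nu\ge e$, so that $\|u\|_\nu^2\ge e^2/\nu(Q)\ge e/(2x)$.
\end{proof}

\begin{cor}\label{cor:compact}
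The measure $\nu$ is admissible if and only if, for every $x>0$, only finitely
many cubes are $x$-heavy. In that case $\K$ is finite and $\nu$ has no atoms.
\end{cor}

\begin{proof}
If the condition holds, Lemma~\ref{lem:local}(i) shows that the finite-rank
operators $u\mapsto\sum_{Q\in\D_n}u_Q\mathbf 1_Q$ converge in norm to the
embedding. If it fails, Lemma~\ref{lem:local}(ii) gives unit vectors $u_k$ in
$H^1(\R^d)$ with $\inf_k\|u_k\|_\nu>0$ whose supports have diameters tending to
zero. They converge weakly to zero, so $\nu$ is not admissible. Finally, a cube
with $\K=\infty$ has a child with $\K=\infty$, and $\K=\infty$ on every cube
containing an atom.
\end{proof}

If $\dim_\infty(\nu)>d-2$, then $\fa(Q)$, and hence $\K(Q)$, is
$O(\ell(Q)^\eta)$ for some $\eta>0$. Such measures are therefore admissible.
From now on, $\nu$ is assumed to be admissible.

\subsection{Decomposition around a finite set}\label{sec:dec}

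Let $Z\subset\Q$ be finite and non-empty, and put
$\delta(y)\coloneqq\dist(y,Z)$. The \emph{Whitney cubes} of $Z$ are the maximal
$W\in\D$ on which $\delta\ge4\diam W$. They form a partition $\W$ of
$[0,1)^d\setminus Z$. The unit cube is not one of them, so maximality gives
\begin{equation}\label{eq:whitney}
4\diam W\le\delta\le10\diam W\quad\text{on every }W\in\W.
\end{equation}

\begin{lem}\label{lem:marks}
If $K_0(x)\ge1$, there is a set $Z\subset\Q$ with $1\le\card Z\le K_0(x)$ such
that no Whitney cube of $Z$ contains an $x$-heavy cube.
\end{lem}

\begin{proof}
Go through the finitely many $x$-heavy cubes in order of increasing size. Select
a cube if its triple misses the triples of all cubes selected before it, and let
$Z$ consist of the centres of the selected cubes. For every $x$-heavy $Q$ there
is a selected $Q'$ with $\ell(Q')\le\ell(Q)$ and $3Q\cap3Q'\ne\varnothing$.
Hence $\delta<4\diam Q$ on $Q$, and \eqref{eq:whitney} shows that $Q$ lies in no
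Whitney cube.
\end{proof}

Fix $z_0\in Z$, and put $Z_k\coloneqq\{z_0\}$ for all integers $k$ with
$2^{-k}\ge\sqrt d$. For larger $k$, let $Z_k\supset Z_{k-1}$ be a maximal subset
of $Z$ whose points have mutual distances at least $2^{-k}$. Every point of $Z$
then has distance less than $2^{-k}$ from $Z_k$. The \emph{birth level} of
$z\in Z$ is $b(z)\coloneqq\inf\{k:z\in Z_k\}$. It is finite unless $z=z_0$.

\begin{lem}\label{lem:dec}
There are a family $\W_0\subset\W$ and a family $\mathcal U$ of pairwise
disjoint annuli $U=\{y:r<|y-z|<R\}$, with $z\in Z$ and $0\le r<R\le9\sqrt d/4$,
such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\card\W_0+\card\mathcal U\le C\card Z$.
\item The members of $\W_0$ and $\mathcal U$ cover $[0,1)^d\setminus Z$.
\item On $U'\coloneqq\{y:r/2<|y-z|<2R\}$ we have $|y-z|/2\le\delta(y)\le|y-z|$.
No point lies in more than five of the sets $U'$.
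\end{enumerate}
\end{lem}

\begin{proof}
A \emph{node} is a pair $(z,k)$ with $z\in Z_k$ and $4\cdot2^{-k}<\sqrt d$. Its
shell and its enlarged shell are
\begin{align*}
S(z,k)&\coloneqq\{y:4\cdot2^{-k}<|y-z|<9\cdot2^{-k}\},\\
S'(z,k)&\coloneqq\{y:2\cdot2^{-k}<|y-z|<18\cdot2^{-k}\}.
\end{align*}
Call the node \emph{crowded} if some $z'\in Z_k\setminus\{z\}$ satisfies
$|z-z'|<64\cdot2^{-k}$, and \emph{isolated} otherwise.

For a crowded node, $z$ and $z'$ cannot both belong to $Z_{k-6}$. So one of
them, say $w$, satisfies $k-6<b(w)\le k$. A given $w$ arises in this way for at
most six values of $k$. For each $k$ it arises from at most $C$ points $z$,
because $Z_k$ is $2^{-k}$-separated. Hence there are at most $C\card Z$ crowded
nodes.

A \emph{run} is a maximal set of isolated nodes with the same $z$ and
consecutive values of $k$. It begins at the first node of $z$ or directly after
a crowded node, so there are at most $C\card Z$ runs. Consecutive shells
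overlap. The union of the shells of a run is therefore an annulus $U$, with
$r=0$ if the run is infinite, and the union of its enlarged shells is $U'$. Let
$\mathcal U$ consist of these annuli.

Let $(z,k)$ be isolated. Every point of $Z$ has distance less than $2^{-k}$ or
more than $63\cdot2^{-k}$ from $z$. Thus $\delta(y)\ge|y-z|/2$ on $S'(z,k)$. In
particular, $2^{-k}<\delta(y)<18\cdot2^{-k}$ there. For given $y$, this allows
at most five values of $k$. The enlarged shells of distinct isolated nodes with
the same $k$ are disjoint. This proves (iii).

Suppose that $y\in S(z,k)\cap S(z',k')$ for isolated nodes with $k\le k'$. Then
$2\cdot2^{-k}<\delta(y)<9\cdot2^{-k'}$, so $k'\le k+2$ and
$|z-z'|<45\cdot2^{-k'}$. Since $z\in Z_{k'}$, this forces $z=z'$. Now
$4\cdot2^{-k}<9\cdot2^{-k'}$ gives $k'\le k+1$, and the two nodes belong to the
same run. Hence the annuli in $\mathcal U$ are disjoint.

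Finally, let $y\in[0,1)^d\setminus Z$, and choose $k$ with
$4\cdot2^{-k}<\delta(y)\le8\cdot2^{-k}$. Then $y\in S(z,k)$ for some node
$(z,k)$. If this node is isolated, $y$ is covered by $\mathcal U$. If it is
crowded, put the Whitney cube containing $y$ into $\W_0$. By \eqref{eq:whitney},
this cube has side length comparable to $2^{-k}$, and it meets $S(z,k)$. Each
crowded node thus contributes at most $C$ cubes. This proves (i) and (ii).
\end{proof}

\section{Upper spectral bounds}

\subsection{The bound by heavy cubes and annuli}

\begin{prop}\label{prop:upper}
For all $x>0$ we have $N(x/C)\le CK(x)$. If $d=2$ and $x\nu(\Q)\ge1$, then also
$x\nu(\Q)\le CK(x)$.
\end{prop}

The second assertion, combined with Proposition~\ref{prop:lower}, recovers the
planar lower bound of \cite{GNY}.

\begin{proof}
If $K_0(x)=0$, then $x\nu(\Q)<1$, and Lemma~\ref{lem:local}(i) for the unit cube
gives $N(x/C)=0$. Assume now that $K_0(x)\ge1$ and $K(x)<\infty$. Take $Z$ from
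Lemma~\ref{lem:marks} and $\W_0$, $\mathcal U$ from Lemma~\ref{lem:dec}. We
shall impose $M\le CK(x)$ homogeneous linear conditions on
$u\in C_c^\infty(\R^d)$ which imply
\begin{equation}\label{eq:goal}
\|u\|_\nu^2\le\frac Cx\int_{\R^d}|\nabla u|^2.
\end{equation}
The min--max principle then gives $\lambda_{M+1}\ge x/C$, which proves the first
assertion.

\emph{Step 1: the cubes.} For $W\in\W_0$, impose $u_W=0$.
Lemma~\ref{lem:local}(i) gives $\int_Wu^2\dd\nu\le(C/x)\int_W|\nabla u|^2$.

\emph{Step 2: the non-radial part on an annulus.} Fix
$U=\{r<|y-z|<R\}\in\mathcal U$. If $W\in\W$ contains a point $y\in U$, then
$\diam W\le|y-z|/4$, so that $\overline W\subset U'$. By \eqref{eq:whitney} and
Lemma~\ref{lem:dec}(iii), all points of $W$ lie within $20\diam W$ of $z$.
Summing Lemma~\ref{lem:local}(i) over these cubes gives
\begin{equation}\label{eq:annulus}
\int_Uv^2\dd\nu\le\frac Cx\int_{U'}\Bigl(|\nabla v|^2+\frac{v^2}{|y-z|^2}\Bigr)\dd y,
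\qquad v\in C^1(U').
\end{equation}
Let $\bar u(y)$ be the mean of $u$ over the sphere about $z$ through $y$.
Jensen's inequality and Poincar\'e's inequality on spheres give
\[
\int_{U'}|\nabla\bar u|^2\le\int_{U'}|\nabla u|^2,\qquad
\int_{U'}\frac{|u-\bar u|^2}{|y-z|^2}\dd y\le\int_{U'}|\nabla u|^2.
\]
Hence $\int_U|u-\bar u|^2\dd\nu\le(C/x)\int_{U'}|\nabla u|^2$ by
\eqref{eq:annulus}. It remains to arrange that
\begin{equation}\label{eq:radial}
\int_U\bar u^2\dd\nu\le\frac Cx\int_{U'}|\nabla u|^2.
\end{equation}

\emph{Step 3: the radial part for $d\ge3$.} Write $\bar u(y)=f(|y-z|)$ and
impose $f(2R)=0$. Integration by parts gives
\[
\int_{r/2}^{2R}f^2\rho^{d-3}\dd\rho\le\frac2{d-2}\int_{r/2}^{2R}|ff'|\rho^{d-2}\dd\rho.
\]
By the Cauchy--Schwarz inequality,
$\int_{U'}\bar u^2|y-z|^{-2}\dd y\le4\int_{U'}|\nabla\bar u|^2$. Now
\eqref{eq:radial} follows from \eqref{eq:annulus}.

\emph{Step 4: the radial part for $d=2$.} Write $\bar u(y)=f(\log|y-z|)$. Let
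$\mu$ be the image of $\nu|_U$ under $y\mapsto\log|y-z|$. It is a finite measure
on $I\coloneqq(\log r,\log R)$, and $2\pi\int_I(f')^2\le\int_U|\nabla u|^2$.

Call a bounded interval $(a,b)\subset I$ heavy if
$\tau\mu([a+\tau,b-\tau])\ge1/x$ for some $\tau>0$. Since $R<4$, the annulus
$\{e^a<|y-z|<e^b\}$ is then $x$-heavy. Put $t_0\coloneqq\log R$. As long as some
interval $(a,t_i)$ is heavy, let $t_{i+1}$ be the largest such $a$. The maximum
exists: along a maximising sequence the parameters $\tau$ stay in a compact
subset of $(0,\infty)$, and the mass of a closed interval is upper
semicontinuous in its endpoints. The intervals $(t_{i+1},t_i)$ give disjoint
$x$-heavy annuli inside $U$. The construction therefore stops after some number
$k_U\ge0$ of steps, and
\begin{equation}\label{eq:kU}
\sum_{U\in\mathcal U}k_U\le K_1(x).
\end{equation}
The points $t_i$ cut $I$ into at most $k_U+1$ open intervals $(a,b)$. For each
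of them, no interval $(a',b)$ with $a'>a$ is heavy. Letting $a'\downarrow a$, we
obtain
\begin{equation}\label{eq:string}
\mu((a+\tau,b-\tau))\le\frac1{x\tau},\qquad\tau>0.
\end{equation}
Impose $f=0$ at all $t_i$, and also at $\log r$ if $r>0$. If $(a,b)$ is bounded
with midpoint $m$, then \eqref{eq:string} and Hardy's inequality give
\[
\int_{(a,m]}f^2\dd\mu\le\int_a^m2|f(s)f'(s)|\,\mu((s,m])\dd s
\le\frac2x\int_a^m\frac{|f(s)f'(s)|}{s-a}\dd s\le\frac4x\int_a^m(f')^2.
\]
The same argument, started from $b$, applies to $[m,b)$. If $a=-\infty$, it
applies to the whole of $(a,b)$. Summation proves \eqref{eq:radial}.

\emph{Step 5: conclusion.} By Lemma~\ref{lem:dec}(i) and \eqref{eq:kU}, at most
$CK(x)$ conditions have been imposed. Since $\nu(Z)=0$ and the sets $U'$ have
bounded overlap, the estimates above add up to \eqref{eq:goal}.

For the second assertion, let $d=2$. Every Whitney cube has mass less than
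$1/x$. For each $t\in\R$, the set $\{y\in U:|\log|y-z|-t|\le1\}$ meets at most
$C$ Whitney cubes, since $\delta$ is comparable to $e^t$ on it. Together with
\eqref{eq:string} for $\tau=1$, this gives $\nu(U)\le C(k_U+1)/x$. Summing over
$\mathcal U$ and $\W_0$ yields $\nu(\Q)\le CK(x)/x$.
\end{proof}

\subsection{The bound by rearranged masses}

\begin{prop}\label{prop:rearr}
Let $d\ge3$ and $n\ge1$. If $K(x)\ge2n$, then $1/x\le16\sum_{k\ge1}a_{kn}/k$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:compact}, the cubes of positive mass can be listed as
$P_1,P_2,\dots$ with $\fa(P_l)=a_l$. Among $2n$ disjoint $x$-heavy cubes there
are $n$, say $Q^1,\dots,Q^n$, which contain none of $P_1,\dots,P_n$. We have
\begin{equation}\label{eq:classes}
\frac nx\le\sum_{j=1}^n\sum_{P\in\D(Q^j)}\fa(P)\frac{\nu(P)}{\nu(Q^j)}.
\end{equation}
Say that $P\in\D(Q^j)$ has class $i\ge0$ if $2^{-i-1}<\nu(P)/\nu(Q^j)\le2^{-i}$.
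Each $Q^j$ contains at most $2^{i+1}$ maximal cubes of class $i$. A cube of
class $i$ cannot contain two disjoint cubes of class $i$. Hence the cubes of
class $i$ form at most $2^{i+1}n$ chains, which are finite because $\nu$ has no
atoms.

Let $P_*$ be the smallest cube of a chain. The member lying $s$ levels above
$P_*$ satisfies $\fa\le2^{1-s}\fa(P_*)$, because $d\ge3$. The sum of $\fa$ over
the chain is thus at most $4\fa(P_*)$. The cubes $P_*$ are distinct, and they
differ from $P_1,\dots,P_n$. So class $i$ contributes at most
\[
2^{2-i}\sum_{l=n+1}^{n+2^{i+1}n}a_l\le2^{2-i}n\sum_{k=1}^{2^{i+1}}a_{kn}
\]
to \eqref{eq:classes}. Now sum over $i$ and use
$\sum_{i:\,2^{i+1}\ge k}2^{-i}\le4/k$.
\end{proof}

\subsection{The bound by the moment series}

Here and in Section~\ref{sec:zetalow}, constants may also depend on $q>1$. Put
$g_n\coloneqq\sum_{k=0}^n2^{(d-2)k}$ and $g_{-1}\coloneqq0$. For every $d\ge2$,
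\begin{equation}\label{eq:Sigma}
c\,\Sigma(q)\le\sum_{n\ge0}(g_n^q-g_{n-1}^q)S_n(q)\le C\,\Sigma(q).
\end{equation}

\begin{prop}\label{prop:zetaup}
For $q>1$ we have $\sum_n\lambda_n^{-q}\le C\,\Sigma(q)$.
\end{prop}

\begin{proof}
For $y\in[0,1)^d$ and $\sigma\ge0$, define
\[
\gamma_y(\sigma)\coloneqq\sum_{n:\,\nu(Q_n(y))>\sigma}2^{(d-2)n},\qquad
\Psi_y(\sigma)\coloneqq\int_0^\sigma\gamma_y
=\sum_{n\ge0}2^{(d-2)n}\min\{\sigma,\nu(Q_n(y))\}.
\]
Since $\K([0,1)^d)<\infty$, for $\nu$-almost every $y$ the function $\Psi_y$ is
finite, continuous and concave, with $\Psi_y(0)=0$. For $s>0$, let
$\sigma_y(s)\coloneqq\inf\{\sigma:\Psi_y(\sigma)\ge s\}\in(0,\infty]$.

Let $E$ be an $x$-heavy cube or the core of an $x$-heavy annulus. We claim that
\begin{equation}\label{eq:Psi}
\int_E\frac{\Psi_y(\nu(E))}{\nu(E)}\dd\nu(y)
\ge\frac1{\nu(E)}\sum_{Q\in\D}\ell(Q)^{2-d}\nu(E\cap Q)^2\ge\frac1{100x}.
\end{equation}
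The first inequality is immediate, and so is the second for a cube. A core with
parameter $\tau$ lies in a closed disc of radius $4e^{-\tau}$. For
$0\le n\le\tau$ it meets at most $100$ squares of $\D_n$, whence
$\sum_{Q\in\D_n}\nu(E\cap Q)^2\ge\nu(E)^2/100$. Summing over these $n$ proves
the claim.

Put $s\coloneqq1/(200x)$. The points with $\Psi_y(\nu(E))<s$ contribute at most
$s$ to the integral in \eqref{eq:Psi}. At the other points, concavity bounds the
integrand by $s/\sigma_y(s)$. Hence $\int_E\sigma_y(s)^{-1}\dd\nu(y)\ge1$.
Summation over disjoint sets $E$ gives
\[
K\bigl(1/(200s)\bigr)\le2\int\frac{\dd\nu(y)}{\sigma_y(s)},\qquad s>0.
\]
By Proposition~\ref{prop:upper} and Fubini's theorem,
\begin{align*}
\sum_n\lambda_n^{-q}=q\int_0^\infty\frac{N(x)}{x^{q+1}}\dd x
&\le C\int\!\!\int_0^\infty\frac{s^{q-1}}{\sigma_y(s)}\dd s\dd\nu(y)\\
&=\frac Cq\int\!\!\int_0^\infty\frac{\Psi_y(\sigma)^q}{\sigma^2}\dd\sigma\dd\nu(y).
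\end{align*}
The weighted Hardy inequality bounds the last inner integral by
\[
q^q\int_0^\infty\gamma_y(\sigma)^q\sigma^{q-2}\dd\sigma
=\frac{q^q}{q-1}\sum_{n\ge0}(g_n^q-g_{n-1}^q)\nu(Q_n(y))^{q-1}.
\]
Integrate with respect to $\nu$ and apply \eqref{eq:Sigma}.
\end{proof}

\subsection{Partial traces in the plane}

Here and in Section~\ref{sec:tracelow}, constants may depend on $\nu$.

\begin{prop}\label{prop:traceup}
If $d=2$ and $\dim_\infty(\nu)>0$, then
\[
\limsup_{n\to\infty}\frac1{\log n}\sum_{k\le n}\frac1{\lambda_k}
\le\frac1{2\pi}\int\frac{\dd\nu(y)}{\underline\dim(\nu,y)}.
\]
\end{prop}

\begin{proof}
Let $\theta_n(y)$ be the largest $\theta\in[0,1]$ with
$\int_0^\theta(p_t*\nu)(y)\dd t\le1/n$. Suppose that $\alpha>0$ and
$\nu(B(y,r))\le Mr^\alpha$ for all $r>0$. Then
$(p_t*\nu)(y)\le C_\alpha Mt^{\alpha/2-1}$, and so
$\theta_n(y)\ge c_{\alpha,M}n^{-2/\alpha}$. This applies with $M$ independent of
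$y$ if $\alpha<\dim_\infty(\nu)$, and with $M$ depending on $y$ if
$\alpha<\underline\dim(\nu,y)$. Hence the functions $\log(1/\theta_n)/\log n$,
$n\ge2$, are uniformly bounded, and
\begin{equation}\label{eq:theta}
\limsup_{n\to\infty}\frac{\log(1/\theta_n(y))}{\log n}\le\frac2{\underline\dim(\nu,y)}.
\end{equation}

By \eqref{eq:heat}, $T=V^*V$, where $V:L^2(\nu)\to L^2((0,\infty)\times\R^2)$
has the kernel $e^{-t/2}p_{t/2}(z-y)$. Write $V=V_1+V_2$ by restricting the
kernel to $t>\theta_n(y)$ and to $t\le\theta_n(y)$, respectively. The
Hilbert--Schmidt norm of $V_1$ satisfies
\[
\|V_1\|_{\mathrm{HS}}^2=\int\!\!\int_{\theta_n(y)}^\infty\frac{e^{-t}}{4\pi t}\dd t\dd\nu(y)
\le\frac1{4\pi}\int\Bigl(1+\log\frac1{\theta_n}\Bigr)\dd\nu.
\]
The kernel of $V_2^*V_2$ is symmetric, non-negative, and at most
$\int_0^{\theta_n(y)}p_t(y-y')\dd t$. Schur's test gives $\|V_2\|^2\le1/n$. Let
$\Pi$ be the orthogonal projection onto the span of the first $n$ eigenvectors
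of $T$. Then
\[
\Bigl(\sum_{k\le n}\frac1{\lambda_k}\Bigr)^{1/2}=\|V\Pi\|_{\mathrm{HS}}
\le\|V_1\|_{\mathrm{HS}}+\sqrt n\,\|V_2\|\le\|V_1\|_{\mathrm{HS}}+1.
\]
The assertion follows from \eqref{eq:theta} and the reverse Fatou lemma.
\end{proof}

\section{Lower spectral bounds}

\subsection{Trial functions with disjoint supports}

\begin{prop}\label{prop:lower}
For all $x>0$ we have $K(x)\le2N(Cx)$.
\end{prop}

\begin{proof}
Functions vanishing outside disjoint sets are orthogonal in both $H^1(\R^d)$ and
$L^2(\nu)$. Lemma~\ref{lem:local}(ii) and the min--max principle therefore give
$K_0(x)\le N(Cx)$. For an $x$-heavy annulus with data $z,r,R,\tau$, consider the
Lipschitz function
\[
u(y)\coloneqq\min\Bigl\{1,\ \frac1\tau\log^+\frac{|y-z|}r,\
\frac1\tau\log^+\frac R{|y-z|}\Bigr\}.
\]
It vanishes outside the annulus, equals $1$ on the core, and satisfies
$\int|\nabla u|^2=4\pi/\tau$. Since $R\le4$, Poincar\'e's inequality gives
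$\|u\|_{H^1}^2\le C/\tau\le Cx\|u\|_\nu^2$. Hence also $K_1(x)\le N(Cx)$.
\end{proof}

\subsection{Counting cubes of all levels}

The cubes counted by $A$ may be nested, so they do not directly provide
orthogonal trial functions. We compare them with the finite set $Z$ instead.

\begin{prop}\label{prop:A}
If $d\ge3$, then $A(x/C)\le CK(x)$ for all $x>0$.
\end{prop}

\begin{proof}
If $K(x)=0$, then $A(x)=0$. Otherwise, take $Z$ from Lemma~\ref{lem:marks}. A
cube contained in a Whitney cube satisfies $\fa<1/x$. For any other $Q\in\D_n$,
the set $Q\setminus Z$ is a union of Whitney cubes, and therefore
\[
x\,\fa(Q)\le\sum_{W\in\W,\ W\subset Q}\bigl(\ell(W)/\ell(Q)\bigr)^{d-2}.
\]
By \eqref{eq:whitney}, a Whitney cube of level $k$ lies in $B(z,C2^{-k})$ for
some $z\in Z_k$. Each pair $(z,k)$ serves at most $C$ cubes. If $W\subset Q$,
then $z$ lies in the ball $B_Q$ of radius $C\ell(Q)$ about the centre of $Q$.
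Since $d\ge3$ and $\card(Z_n\cap B_Q)\le C$, we obtain
\[
x\,\fa(Q)\le C\sum_{z\in Z\cap B_Q}\ \sum_{k\ge\max\{n,b(z)\}}2^{n-k}
\le C_1\bigl(1+\omega(Q)\bigr),
\]
where $C_1\ge1$ and
\[
\omega(Q)\coloneqq\sum_{z\in Z\cap B_Q,\ b(z)>n}2^{n-b(z)}.
\]
Thus $\fa(Q)\ge2C_1/x$ implies $\omega(Q)\ge1$. On each level, a point $z$
belongs to at most $C$ of the balls $B_Q$. Consequently,
\[
A\bigl(x/(2C_1)\bigr)\le\sum_{Q\in\D}\omega(Q)
\le C\sum_{z\in Z}\ \sum_{0\le n<b(z)}2^{n-b(z)}\le C\card Z.\qedhere
\]
\end{proof}

\subsection{The moment series}\label{sec:zetalow}

\begin{prop}\label{prop:zetalow}
For $q>1$ we have $\Sigma(q)\le C\sum_n\lambda_n^{-q}$.
\end{prop}

\begin{proof}
Put $n_{-1}\coloneqq-1$. For $i\ge0$, put $n_i\coloneqq i$ if $d\ge3$, and
$n_i\coloneqq2^i-1$ if $d=2$. Define non-negative operators $T_i$ by restricting
the integral in \eqref{eq:heat} to $I_i\coloneqq[4^{-n_i},4^{-n_{i-1}})$. Then
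$\sum_iT_i\le T$. For $Q\in\D_{n_i}$, the kernel of $T_i$ on $Q\times Q$ is at
least $c\int_{I_i}t^{-d/2}\dd t\ge cg_{n_i}$. The functions
$e_Q\coloneqq\nu(Q)^{-1/2}\mathbf 1_Q$, for $Q\in\D_{n_i}$ of positive mass, are
orthonormal. Jensen's inequality gives
\[
\tr T_i^q\ge\sum_Q\langle T_ie_Q,e_Q\rangle_\nu^q\ge cg_{n_i}^qS_{n_i}(q).
\]
McCarthy's inequality \cite{Mc} states that $\tr(X+Y)^q\ge\tr X^q+\tr Y^q$ for
non-negative compact operators and $q\ge1$. Hence
$\tr T^q\ge c\sum_ig_{n_i}^qS_{n_i}(q)$. Since $S_n(q)$ is non-increasing in $n$
and $g_{n_{i+1}}\le Cg_{n_i}$, we also have
\[
\sum_{n_i\le n<n_{i+1}}(g_n^q-g_{n-1}^q)S_n(q)\le Cg_{n_i}^qS_{n_i}(q).
\]
Now apply \eqref{eq:Sigma}.
\end{proof}

\subsection{Partial traces in the plane}\label{sec:tracelow}

\begin{prop}\label{prop:tracelow}
If $d=2$ and $\dim_\infty(\nu)>0$, then
\[
\liminf_{n\to\infty}\frac1{\log n}\sum_{k\le n}\frac1{\lambda_k}
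\ge\frac1{2\pi}\int\frac{\dd\nu(y)}{\overline\dim(\nu,y)}.
\]
\end{prop}

\begin{proof}
For large $n$, let $k_n(y)$ be the largest $k\ge0$ with $\nu(3Q_k(y))\ge1/n$.
Since $\dim_\infty(\nu)>0$, we have $k_n\le C\log n$. On each level, at most
$9n\nu(\Q)$ squares satisfy $\nu(3Q)\ge1/n$. The map $y\mapsto Q_{k_n(y)}(y)$
therefore takes at most $m_n\coloneqq\lceil Cn\log n\rceil$ values. The
normalised indicators of its level sets of positive mass are orthonormal.

By \eqref{eq:heat}, the kernel of $T$ is the Green function of $1-\Delta$ on
$\R^2$. On $\Q\times\Q$ it is at least $(2\pi)^{-1}\log(1/|y-y'|)-C$. Ky Fan's
maximum principle, applied to the indicators above, gives
\[
\sum_{k\le m_n}\frac1{\lambda_k}\ge\frac{\log2}{2\pi}\int k_n\dd\nu-C.
\]
Since $B(y,2^{-k})\subset3Q_k(y)$, we have $\nu(B(y,2^{-k_n(y)-1}))<1/n$. If
$\alpha>\overline\dim(\nu,y)$, then $\nu(B(y,r))\ge c_{y,\alpha}r^\alpha$ for
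$r\le1$. Hence
\[
\liminf_{n\to\infty}\frac{k_n(y)\log2}{\log n}\ge\frac1{\overline\dim(\nu,y)}.
\]
Fatou's lemma proves the assertion along the sequence $(m_n)$. It extends to all
integers, because the partial sums increase and $\log m_{n+1}\sim\log n$.
\end{proof}

\section{Completion of the proofs of the main theorems}

\subsection{The counting estimates}

\begin{proof}[Proof of Theorem A]
Lemma~\ref{lem:aux} with $l=0$ gives
$N(x/C)\le N^D(x)\le N^N(x)\le N(Cx)+1$. Apply Propositions~\ref{prop:upper}
and~\ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Proposition~\ref{prop:A} and Theorem~A give
\begin{equation}\label{eq:AN}
A(x)\le CN^D(Cx),
\end{equation}
where we may take $C$ to be an integer. For $x=1/a_{Cn}$ we have $A(x)\ge Cn$.
Thus $\lambda_n^D\le C/a_{Cn}$, which is the first inequality.

Now let $C$ be an integer for which Theorem~A holds, and put
$x\coloneqq\lambda^D_{(2C+1)n}$. Then $K(Cx)\ge2n$, and
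Proposition~\ref{prop:rearr} gives the second inequality. Both inequalities
persist when $C$ is increased.

By Lemma~\ref{lem:aux}, it suffices to prove the equivalences for $B=D$. The two
inequalities show that $a_n=O(n^{-1/p})$ if and only if
$1/\lambda_n^D=O(n^{-1/p})$. They also show that $a_n\asymp n^{-1/p}$ implies
$1/\lambda_n^D\asymp n^{-1/p}$. Conversely, suppose that
$1/\lambda_n^D\asymp n^{-1/p}$. Then $a_n\le Mn^{-1/p}$ for some $M$, and there
is $c'>0$ such that, for all integers $n,L\ge1$,
\[
c'n^{-1/p}\le\sum_{k\ge1}\frac{a_{kn}}k\le(1+\log L)a_n+pM(Ln)^{-1/p}.
\]
Fixing a large $L$ gives $a_n\asymp n^{-1/p}$. These statements about the two
sequences are equivalent to the asserted ones about their counting functions.
\end{proof}

\subsection{The spectral dimensions}

From here until the appendix, constants may depend on $\nu$ and on the auxiliary
exponents.

\begin{proof}[Proof of Theorem C]
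(i) The two-sided bound follows from Propositions~\ref{prop:zetaup}
and~\ref{prop:zetalow} and Lemma~\ref{lem:aux}. By Theorem~A,
$\overline s^D=\overline s^N$, and this number is the abscissa of convergence of
$\sum_n(\lambda_n^D)^{-q}$. It remains to see that it is at least $1$. For
$d=2$, this follows from Proposition~\ref{prop:upper} and Theorem~A. For
$d\ge3$, H\"older's inequality gives $S_n(q)\ge\nu(\Q)^q2^{dn(1-q)}$, so that
$\Sigma(d/2)=\infty$.

(ii) The first formula follows from Theorem~A. Let $d\ge3$ and
$\Sigma(q)=\sum_na_n^q<\infty$, so that $a_n\le Cn^{-1/q}$. For large $x$, put
$n\coloneqq A(x)+1$. Then $a_n<1/x$, and
\[
\sum_{k\ge1}\frac{a_{kn}}k\le\frac1x\sum_{k\le x^q}\frac1k
+C\sum_{k>x^q}k^{-1-1/q}\le\frac{C\log x}x.
\]
Theorem~B gives $N^D(cx/\log x)\le C(A(x)+1)$. Together with \eqref{eq:AN}, this
proves the second formula.

(iii) Multiplying $\nu$ by a constant changes none of the exponents, so assume
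that $\nu(\Q)=1$. If $d=2$, then $\underline h_{\J_{\nu,t}}=t/2$ for $t\ge2$ by
\cite[Proposition 4.3]{KN}. Proposition~\ref{prop:upper}, Theorem~A and
\eqref{eq:KN} give
$1\le\underline s^D\le\underline s^N\le\underline h=\underline h_{\J_\nu}=1$.

Let $d\ge3$, and choose $\eta>0$ with $\fa(Q)\le C\ell(Q)^\eta$. Then
$\kappa<\infty$, so (ii) applies. For large $x$, the cubes counted by $A(x)$ have
level at most $C\log x$. In a partition competing for $M_{\J_\nu}(x)$, none of
them lies inside a member. Each of them therefore contains a member of positive
mass. Counting level by level gives $A(x)\le CM_{\J_\nu}(x)\log x$, and hence
$\underline s^D\le\underline h_{\J_\nu}$.

For $t>2$ close to $2$, put $\theta\coloneqq2/t-(d-2)(1-2/t)/\eta>0$. Then
\[
\nu(P)^{2/t}\ell(P)^{2-d}=\fa(P)^{2/t}\ell(P)^{-(d-2)(1-2/t)}\le C\fa(P)^\theta.
\]
A cube with $\J_{\nu,t}\ge1/x$ thus contains one of the cubes counted by
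$A(Cx^{1/\theta})$, and each of those has at most $C\log x$ ancestors. For large
$x$, the maximal cubes with $\J_{\nu,t}<1/x$ form a partition, and their parents
satisfy $\J_{\nu,t}\ge1/x$. Consequently,
$M_{\J_{\nu,t}}(x)\le CA(Cx^{1/\theta})\log x$. Since $\J_\nu\le\J_{\nu,t}$, we
obtain
\[
\underline s^D\le\underline h_{\J_\nu}\le\underline h_{\J_{\nu,t}}
\le\underline s^D/\theta.
\]
Let $t\downarrow2$, so that $\theta\to1$. The criterion for existence follows
from $\overline s^B=\overline h_{\J_\nu}$ in \eqref{eq:KN}.
\end{proof}

\subsection{The planar Weyl law}

\begin{proof}[Proof of Theorem D]
Apply \eqref{eq:compare} with fixed $l$, and then let $l\to\infty$. This shows
that the lower and upper limits of $(\log n)^{-1}\sum_{k=2}^n1/\lambda_k$ do not
change when $\lambda_k$ is replaced by $\lambda_k^N$ or $\lambda_k^D$. Now use
Propositions~\ref{prop:traceup} and~\ref{prop:tracelow}.
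\end{proof}

\section{Applications and examples}

\subsection{Planar self-conformal measures}

As in \cite[Section 3.3]{KN}, let $\nu=\sum_ip_i\,\nu\circ\phi_i^{-1}$. Here
$(p_i)$ is a positive probability vector, and the $\phi_i$ are finitely many
injective conformal contractions of a neighbourhood of $\overline\Q$ which map
$\overline\Q$ into itself. For $d=2$ such maps are holomorphic or
antiholomorphic, and hence smooth. Put $X\coloneqq\supp\nu$. For a finite word
$w$, let $\phi_w$ and $p_w$ be the corresponding composition and product.

We use two known facts. The first is bounded distortion \cite{Pa}: for all words
$w$ and all $y,y'\in X$,
\[
c\,|y-y'|\diam\phi_w(X)\le|\phi_w(y)-\phi_w(y')|\le C|y-y'|\diam\phi_w(X).
\]
The second is the theorem of Feng and Hu \cite{FH}: without any separation
condition, $\dim(\nu,y)$ exists and equals $\dim_H\nu$ for $\nu$-almost every
$y$.

\begin{proof}[Proof of Theorem E]
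The limit formula follows from Theorem~D and \cite{FH}. The bound $N^B(x)\ge cx$
for large $x$ follows from Proposition~\ref{prop:upper} and Theorem~A. It
remains to show that $K(x)\le Cx$.

Fix $0<\eta<\dim_\infty(\nu)$. We first derive the standard decay estimate
\begin{equation}\label{eq:decay}
\nu(B(z,r))\le C_2(r/R)^\eta\nu(B(z,R)),\qquad z\in\R^2,\quad0<r\le R\le4.
\end{equation}
We may assume that $r\le R/2$. Write $\nu=\sum_wp_w\,\nu\circ\phi_w^{-1}$, where
$w$ runs through the words with $\diam\phi_w(X)\le R/2$ none of whose proper
prefixes has this property. By bounded distortion, $\diam\phi_w(X)\ge cR$. So
$X\cap\phi_w^{-1}(B(z,r))$ has diameter at most $Cr/R$, and hence mass at most
$C(r/R)^\eta$. If this set is non-empty, then $\phi_w(X)\subset B(z,R)$. The
weights of such words add up to at most $\nu(B(z,R))$, which proves
\eqref{eq:decay}.

If $Q$ is $x$-heavy, then \eqref{eq:decay} gives
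\[
\frac1x\le\K(Q)\le\sum_{j\ge0}\max\{\nu(P):P\in\D(Q),\ \ell(P)=2^{-j}\ell(Q)\}
\le C\nu(3Q).
\]
Hence $K_0(x)\le Cx$.

Let $U$ be an $x$-heavy annulus with data $z,r,R,\tau$. Choose $\tau_0\ge1$ with
$C_2(2e^{-\tau_0})^\eta\le1/2$. If $\tau\le\tau_0$, then $\nu(U)\ge1/(x\tau_0)$.
Otherwise, apply \eqref{eq:decay} to $B(z,2e^{-\tau}R)$, which contains both the
core and the hole of $U$. This gives
\[
\nu(U)\ge\tfrac12\nu(B(z,R))\ge\frac{ce^{\eta\tau}}{x\tau}\ge\frac cx.
\]
Hence also $K_1(x)\le Cx$.
\end{proof}

\subsection{A spectral dimension without multifractal regularity}

\begin{example}\label{exa:irregular}
Let $d=3$. For $k\ge2$, let $h_k$ be the least power of $10$ with $h_k\ge k$,
and put $n_k\coloneqq h_k+3k$. Choose pairwise disjoint cubes $H_k\in\D_{h_k}$
inside $[1/4,1/2)^3$. In each of the $8^k$ subcubes of $H_k$ of level $h_k+k$,
choose one cube of level $n_k$ and distribute the mass $2^{-k-n_k}$ uniformly on
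it. The resulting measure $\nu$ satisfies
\[
\dim_\infty(\nu)>1,\qquad N^B(x)\asymp x^3,\qquad\underline F\le2.
\]
\end{example}

\begin{proof}
The subcubes of $H_k$ with positive mass are as follows.
\[
\begin{array}{l|c|c}
\text{level}&\text{number of cubes}&\text{value of }\fa\\\hline
h_k+i\quad(0\le i\le k)&8^i&2^{-k-2i}\\
n_k-i\quad(0\le i\le2k)&8^k&2^{-k-i}\\
n_k+i\quad(i\ge0)&8^{k+i}&2^{-k-2i}
\end{array}
\]
A cube $Q\in\D_n$ contained in no $H_k$ has
$\fa(Q)=\sum_{H_k\subsetneq Q}2^{-k-(h_k-n)}$. The sum of $\fa$ over all such
cubes is at most $1$. Since $h_k<10k$ and $n_k<13k$, we have
$\fa\le2^{1-n/13}$ on $\D_n$, and so $\dim_\infty(\nu)>1$. For $m\ge2$,
\[
8^m\le A(2^m)\le2^m+\sum_{k\le m}8^k\bigl(3+m-k+2\cdot8^{(m-k)/2}\bigr)\le C8^m.
\]
Theorem~B gives $N^B(x)\asymp x^3$.

Now let $m=10^j$, $j\ge1$, and $n\coloneqq9m$. For $k\le m$ we have
$n-n_k\ge5m$. On the level-$n$ cubes in $H_k$ we then have $\J_\nu=\fa$, and
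these cubes contribute at most $2^{k-5m}$ to $\sum_{Q\in\D_n}\J_\nu(Q)^2$. For
$k>m$ we have $h_k>n$. Every other cube of level $n$ therefore satisfies
$\J_\nu(Q)\le\sum_{H_k\subset Q}2^{-k}$. Hence
$\sum_{Q\in\D_n}\J_\nu(Q)^2\le2$. For these $n$ and every $\alpha>0$, at most
$2^{1+2\alpha n}$ cubes of $\D_n$ satisfy $\J_\nu\ge2^{-\alpha n}$. Thus
$\underline F\le2$.
\end{proof}

\subsection{Critical examples}

In both of the following examples $\dim_\infty(\nu)=d-2$, so \eqref{eq:KN} does
not apply.

\begin{example}
Let $d\ge3$ and $\gamma>0$. Let $\mu$ be any probability measure with compact
support in $\Q$ and $\dim_\infty(\mu)>d-2$. Choose nested cubes $G_k\in\D_k$,
$k\ge2$, with $G_2=[1/4,1/2)^d$, and children $H_k\ne G_k$ of $G_{k-1}$. Let
$\mu_k$ be the rescaled copy of $\mu$ on $H_k$, and put
\[
\nu\coloneqq\sum_{k\ge3}k^{-\gamma}2^{-(d-2)k}\mu_k.
\]
On the subcubes of $H_k$, the values of $\fa$ and $\K$ are $k^{-\gamma}$ times
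the corresponding values for $\mu$. The only other cubes of positive mass are
the $G_k$. Summing geometric series gives
$\fa(G_k)\asymp\K(G_k)\asymp k^{-\gamma}$. By Corollary~\ref{cor:compact}, $\nu$
is admissible. Moreover, $\Sigma_\nu(q)<\infty$ if and only if
$\Sigma_\mu(q)<\infty$ and $\gamma q>1$. Theorem~C yields
\[
\overline s^B(\nu)=\max\{\overline s^B(\mu),1/\gamma\}.
\]
\end{example}

\begin{example}\label{exa:series}
Let $d=3$. Let $\nu$ be a homogeneous dyadic Cantor measure in $\Q$ which
distributes its mass equally over $m_n\asymp n^22^n$ cubes of level $n\ge1$. On
these cubes, $\fa\asymp n^{-2}$ and $\K\asymp1/n$. Hence $\nu$ is admissible and
$K(Cn)\ge cm_n$. Theorem~A gives $1/\lambda_m^D\ge c/\log m$ for $m\ge2$. On the
other hand,
\[
a_m\asymp(\log m)^{-2},\qquad\sum_{k\ge1}\frac{a_{km}}k\asymp\frac1{\log m}.
\]
So the second bound in Theorem~B is attained up to constants, whereas
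$a_m\lambda^D_{Cm}\to0$ for every fixed integer $C$.
\end{example}

\appendix
\section{Comparison of the three eigenvalue problems}

\begin{proof}[Proof of Lemma~\ref{lem:aux}]
The inclusion $H^1_0(\Q)\subset H^1(\Q)$ gives $\lambda_n^N\le\lambda_n^D$.
Restriction to $\Q$ is injective on every trial space in $H^1(\R^d)$ with finite
Rayleigh quotients, and it does not increase them. Thus
$\lambda_n^N\le\lambda_n$. Extension by zero and Poincar\'e's inequality give
$\lambda_n\le C\lambda_n^D$. Fix $\chi\in C_c^\infty(\Q)$ with $0\le\chi\le1$,
$|\nabla\chi|\le C$, and $\chi=1$ near $\supp\nu$. Multiplication by $\chi$
preserves $\|\cdot\|_\nu$, and hence $\lambda_n^D\le C\lambda_n$.

A subspace of $H^1(\Q)$ of dimension $n+2^{dl}$ contains an $n$-dimensional
subspace on which $u_Q=0$ for all $Q\in\D_l$. There,
$\|u\|_{L^2(\Q)}\le C2^{-l}\|\nabla u\|_{L^2(\Q)}$, and consequently
\[
\|\chi u\|_{H^1(\R^d)}^2\le(1+C2^{-l})\int_\Q|\nabla u|^2.
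\]
Using the functions $\chi u$ as trial functions proves the last inequality in
\eqref{eq:compare}.

Finally, $\langle Tf,f\rangle_\nu=\|\iota^*f\|_{H^1}^2$ is the squared
$H^{-1}(\R^d)$-norm of the finite signed measure $f\nu$. It therefore equals
$(2\pi)^{-d}\int(1+|\xi|^2)^{-1}|\widehat{f\nu}(\xi)|^2\dd\xi$. Insert
$(1+|\xi|^2)^{-1}=\int_0^\infty e^{-t(1+|\xi|^2)}\dd t$ and apply Plancherel's
theorem to obtain \eqref{eq:heat}. The last assertion follows from
$p_{t/2}*p_{t/2}=p_t$.
\end{proof}

\end{document}
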